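\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Lower bounds in Shafarevich's theorem]{Lower bounds in Shafarevich's theorem and sums of two $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11G05, Secondary 11D45, 11D61}

\begin{abstract}
In this paper, we construct sets $S$ of $s$ primes for which the elliptic curves over $\Q$ with good reduction outside $S$ have more than $\exp(s^{3/4-\epsilon})$ distinct $j$-invariants. The best exponent previously available was $2-\sqrt2$. It came from Frey-Hellegouarch curves with full $2$-torsion, which conjecturally cannot give more than $2/3$. We also construct sets $S$ for which $x+y=z^2$ has more than $\exp(s^{2/3-\epsilon})$ solutions in coprime $S$-units. Both results are unconditional. In the opposite direction, a weak form of the $abc$ conjecture is shown to bound, in terms of $s$ alone, the number of coprime pairs of $S$-units whose sum is a perfect power.
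\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $s$ primes, and call a nonzero integer an \emph{$S$-unit} if it has no prime factor outside $S$. By a theorem of Shafarevich, only finitely many elliptic curves over $\Q$, up to isomorphism, have good reduction outside $S$. Listing them amounts to solving Diophantine equations, whose shape is governed by the $2$-torsion. If $2,3\in S$, curves with three rational points of order $2$ lead to
\begin{equation}\label{unit}
a+b=c
\end{equation}
in coprime $S$-units $a,b,c$, those with one such point lead to
\begin{equation}\label{two}
x+y=z^2
\end{equation}
in $S$-units $x,y$ and an integer $z$, and the rest lead to Mordell or cubic Thue-Mahler equations. For $S=\{2,3,5,7\}$, equation (\ref{two}) was solved by de Weger \cite{Weg}. Bennett and Billerey \cite{BB} reversed the correspondence, solving (\ref{two}) from tables of curves. For $S=\{2,3\}$ and $\{3,5,7\}$ they went on to settle
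\begin{equation}\label{enn}
x+y=z^n,\qquad n\ge2,\quad z\ne0 .
\end{equation}

How long can such lists become as $S$ grows? The \emph{size} of the solutions has received much recent attention. Zhang \cite{Zh} and Pasten \cite{Pa} give subexponential bounds for (\ref{unit}), and a proof of Vojta's conjecture has been announced \cite{OA}. We make no use of these works. Being upper bounds, they do not produce solutions.

For the \emph{number} of solutions of (\ref{unit}), Evertse \cite{Ev} gave an upper bound exponential in $s$. Erd\H{o}s, Stewart and Tijdeman \cite{EST} found sets $S$ with $\exp((4+o(1))(s/\log s)^{1/2})$ solutions, and conjectured that the true maximum is $\exp(s^{2/3+o(1)})$. The record is due to Konyagin and Soundararajan \cite{KS}.

\begin{theorem}[Konyagin and Soundararajan]\label{thm:KS}
For each $\beta<2-\sqrt2=0.585\ldots$, there are arbitrarily large sets $S$ for which (\ref{unit}) has at least $\exp(s^\beta)$ solutions.
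\end{theorem}

Write $J(S)$ for the number of $j$-invariants of elliptic curves over $\Q$ with good reduction outside $S$. We count $j$-invariants because twisting a single curve already gives exponentially many isomorphism classes. Write $M(S)$ for the number of solutions of (\ref{two}) with $\gcd(x,y)=1$ and $z>0$. The Frey-Hellegouarch curve $Y^2=X(X-a)(X+b)$ and the identity $c^2-4ab=(a-b)^2$ transfer Theorem \ref{thm:KS} to $J(S)$ and $M(S)$. We know of no better lower bound for either. Work on counting curves, such as \cite{BrSi} and \cite{HV}, has concentrated on upper bounds.

The aim of this paper is to prove the following.

\begin{theorem}\label{thm:main}
As $s\to\infty$, there are sets $S$ of $s$ primes with
$$
J(S)\ \ge\ \exp\left(\left(\tfrac43+o(1)\right)\frac{s^{3/4}}{(\log s)^{1/4}}\right).
$$
\end{theorem}

\begin{theorem}\label{thm:two}
As $s\to\infty$, there are sets $S$ of $s$ primes with
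$$
M(S)\ \ge\ \exp\left((1+o(1))\frac{s^{2/3}}{(\log s)^{1/3}}\right).
$$
\end{theorem}

Since $3/4>2/3$, the conjecture of Erd\H{o}s, Stewart and Tijdeman implies that no improvement of Theorem \ref{thm:KS} could yield Theorem \ref{thm:main}. Unconditionally, the analogue of their conjectured upper bound is false for elliptic curves. There is also a consequence for the rational newforms of a single level.

\begin{corollary}\label{cor:level}
For an infinite sequence of integers $N$, there are at least
$$
\exp\left(\left(\frac{2^{5/4}}{3}+o(1)\right)\frac{(\log N)^{3/4}}{\log\log N}\right)
$$
elliptic curves over $\Q$ of conductor exactly $N$, none of which is isogenous to a quadratic twist of another.
\end{corollary}

As in \cite{EST} and \cite{KS}, we produce many solutions that are $S$-units apart from a cofactor, and then add to $S$ the primes of the most frequent cofactor. The exponent depends on how small the cofactors can be made. Our main point is that \emph{every} squarefree $d>1$ occurs in a discriminant $-1728\,dm^2$ with $m<23\,d^{1/4}$. The curve is built from the fundamental unit of $\Q(\sqrt d)$, whose size plays no role. The passage from a quadratic unit to a cubic field is classical, and underlies Scholz's reflection theorem \cite{Sch}. So is the link between cubic forms and Mordell's equation \cite{Mor}. What appears to be new is their use in this counting problem.

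For equation (\ref{enn}) with variable exponent we add a conditional upper bound.

\begin{theorem}\label{thm:upper}
Suppose that there is a constant $\kappa$ such that
\begin{equation}\label{abc}
\max\{|a|,|b|,|c|\}\le\kappa\rad(abc)^{3/2}
\end{equation}
for all coprime nonzero integers with $a+b=c$. Then there is a constant $C=C(\kappa)$ such that, for every set $S$ of $s\ge1$ primes, at most $C^s$ pairs of coprime $S$-units $(x,y)$ satisfy (\ref{enn}) for some integers $z$ and $n$.
\end{theorem}

Our lower bounds probably fall short of the truth. If $S$ consists of the first $(\log X)^{1/(1-\theta)}$ primes, there are $X^{\theta+o(1)}$ $S$-units up to $X$. A random model then predicts $X^{3\theta-1}$ solutions of (\ref{unit}), $X^{2\theta-1/2}$ solutions of (\ref{two}), and $X^{\theta-1/6}$ curves. This suggests, heuristically, that the correct exponents are $2/3$, $3/4$ and $5/6$, respectively. We do not reach the last two, and we do not improve Theorem \ref{thm:KS}. Our sets $S$ also contain $o(s)$ primes that we cannot specify.

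The paper is arranged as follows. Section \ref{s:not} fixes notation. Section \ref{s:units} attaches a curve to each real quadratic field, and Section \ref{s:main} deduces Theorem \ref{thm:main} and its corollary. Theorems \ref{thm:two} and \ref{thm:upper} are proved in Sections \ref{s:two} and \ref{s:gen}. Hypothesis (\ref{abc}) is used only in the last of these.

\section{Notation}\label{s:not}

The letter $p$ always denotes a prime. For a nonzero integer $m$, we write $\ord_p(m)$ for its $p$-adic valuation, $\rad(m)$ for the product of its prime divisors, and $\omega(m)$ for their number. Thus $\omega(m)\le\log|m|/\log2$.

Given a large integer $s$, we let $P=P(s)$ be the $\lfloor s-s^{9/10}\rfloor$-th prime. By the prime number theorem and partial summation, $P\sim s\log s$ and
\begin{equation}\label{pnt}
\sum_{p\le P}p^{-1/4}\sim\frac43\,\frac{P^{3/4}}{\log P}\sim\frac43\,\frac{s^{3/4}}{(\log s)^{1/4}},
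\qquad
\sum_{p\le P}p^{-1/4}\log p\ll P^{3/4}.
\end{equation}
For large $s$, a set made of primes up to $P$ and of $O(P^{3/4})$ further primes has at most $s$ elements. Neither $J(S)$ nor $M(S)$ decreases when $S$ is enlarged, so it suffices to prove Theorems \ref{thm:main} and \ref{thm:two} with sets of this kind.

\section{Elliptic curves via real quadratic units}\label{s:units}

Throughout this section, $d>1$ is squarefree, $K=\Q(\sqrt d)\subset\mathbb{R}$, and a bar denotes conjugation in $K$.

\begin{proposition}\label{prop:small}
There are nonzero integers $A$, $B$ and $m$ with
\begin{equation}\label{mordell}
B^2-A^3=dm^2\qquad\text{and}\qquad 1\le m<23\,d^{1/4},
\end{equation}
such that $B+m\sqrt d$ is not a cube in $K$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the fundamental unit of $K$. It is not a cube in $K$, and $\varepsilon\bar\varepsilon=\pm1$. Taking real cube roots, consider the linear forms
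$$
\xi=\varepsilon^{1/3}(u+v\sqrt d),\qquad \eta=\bar\varepsilon^{\,1/3}(u-v\sqrt d).
$$
Their determinant has absolute value $2\sqrt d$. By Minkowski's theorem on linear forms, there are integers $u,v$, not both zero, for which
$$
|\xi|,\ |\eta|\le(2\sqrt d)^{1/2}.
$$
Since $2\varepsilon\in\Z[\sqrt d]$, we may define integers $B$ and $m$ by
$$
\beta=B+m\sqrt d=8\varepsilon(u+v\sqrt d)^3=8\xi^3 .
$$
Then $\bar\beta=8\eta^3$. Taking norms gives $B^2-dm^2=A^3$, where
$$
A=4\varepsilon\bar\varepsilon\,(u^2-dv^2)
$$
is a nonzero integer. Moreover,
$$
|m|=\frac{|\beta-\bar\beta|}{2\sqrt d}\le\frac{16\,(2\sqrt d)^{3/2}}{2\sqrt d}=16\sqrt2\,d^{1/4}<23\,d^{1/4}.
$$

The number $\beta$ is $\varepsilon$ times a nonzero cube, so it is not a cube in $K$. If $Bm=0$, then $\bar\beta=\pm\beta$, so that $\beta^2=\pm A^3$ and $\beta=(\pm\beta/A)^3$, a contradiction. Hence $Bm\ne0$. Replacing $\beta$ by $\bar\beta$ if necessary, we have $m\ge1$.
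\end{proof}

For each $d$, fix such a triple $(A,B,m)$, write $m_d=m$, and set
$$
E_d\;:\;Y^2=X^3-3AX+2B .
$$

\begin{lemma}\label{lem:curve}
The curves $E_d$ have the following properties.
\begin{enumerate}
\item The above model has discriminant $-1728\,dm_d^2$. In particular, $E_d$ has good reduction at every prime not dividing $6dm_d$.
\item The invariant $j(E_d)$ determines $d$.
\item The curve $E_d$ has no rational point of order $2$.
\item If $d\ne d'$, no quadratic twist of $E_d$ is isogenous over $\Q$ to a quadratic twist of $E_{d'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The discriminant is
$$
-16\left(4(-3A)^3+27(2B)^2\right)=1728(A^3-B^2),
$$
so (1) follows from (\ref{mordell}). We have $j(E_d)=1728A^3/(A^3-B^2)$, whence
$$
1-\frac{j(E_d)}{1728}=\frac{B^2}{dm_d^2}.
$$
As $B\ne0$, this determines $d$ modulo squares, and so determines $d$. This proves (2).

For (3), suppose that $X^3-3AX+2B$ has a rational root $r$. Let $\gamma,\gamma'$ be the roots of $X^2+rX+A$. Then
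$$
\gamma^3+\gamma'^3=-r^3+3Ar=2B\qquad\text{and}\qquad\gamma^3\gamma'^3=A^3,
$$
so we may assume that $\gamma^3=B+m_d\sqrt d$. The field $\Q(\gamma)$ has degree at most $2$ and contains $\sqrt d$. Hence $\gamma\in K$, contrary to Proposition \ref{prop:small}.

Finally, quadratic twisting does not change the Galois module of $2$-torsion points. Isogenous curves over $\Q$ are linked by a cyclic isogeny, and by (3) its degree must here be odd. An isogeny as in (4) would therefore give $\Q(E_d[2])=\Q(E_{d'}[2])$. By (1) and (3), the field $\Q(E_d[2])$ has Galois group $S_3$, and its only quadratic subfield is $\Q(\sqrt{-3d})$. It follows that $d=d'$.
\end{proof}

\section{Curves with good reduction outside $S$}\label{s:main}

We first prove an explicit inequality, valid for an arbitrary set of primes.

\begin{proposition}\label{prop:general}
Let $T$ be a nonempty finite set of primes, and put
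$$
Z=\prod_{p\in T}\left(1+p^{-1/4}\right),\qquad L=\sum_{p\in T}p^{-1/4}\log p .
$$
There is a positive integer $m\le23e^{L/2}$ such that $m_d=m$ for at least
$$
\frac{Z-2}{23(L+9)}
$$
squarefree integers $d>1$ with all prime factors in $T$. Consequently, this quantity is a lower bound for $J(S)$, where $S=T\cup\{p:p\mid6m\}$.
\end{proposition}

\begin{proof}
Let $d$ run over the positive divisors of $\prod_{p\in T}p$. Then $\sum_d d^{-1/4}=Z$ and
$$
\sum_d d^{-1/4}\log d=Z\sum_{p\in T}\frac{p^{-1/4}\log p}{1+p^{-1/4}}\le ZL .
$$
The divisors with $\log d>2L$ thus contribute at most $Z/2$ to the first sum. If $\mathcal D$ is the set of divisors with $1<d\le e^{2L}$, Proposition \ref{prop:small} gives
\begin{equation}\label{lower}
\sum_{d\in\mathcal D}\frac1{m_d}\ge\frac1{23}\sum_{d\in\mathcal D}d^{-1/4}\ge\frac{Z-2}{46}.
\end{equation}

Each $d\in\mathcal D$ has $m_d\le23e^{L/2}$. Choose $m$ in this range so that the number $\nu$ of $d\in\mathcal D$ with $m_d=m$ is maximal. Then
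\begin{equation}\label{upper}
\sum_{d\in\mathcal D}\frac1{m_d}\le\nu\sum_{1\le i\le23e^{L/2}}\frac1i\le\nu\left(1+\log23+\frac L2\right)\le\frac{\nu(L+9)}2 .
\end{equation}
Comparing (\ref{lower}) and (\ref{upper}) gives the stated bound for $\nu$. By Lemma \ref{lem:curve}, the $\nu$ corresponding curves $E_d$ have good reduction outside $S$ and distinct $j$-invariants.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Proposition \ref{prop:general} with $T$ the set of primes up to $P=P(s)$. By (\ref{pnt}), we have $L\ll P^{3/4}$ and
$$
\log Z=\sum_{p\le P}p^{-1/4}+O(P^{1/2})\sim\frac43\,\frac{P^{3/4}}{\log P}.
$$
Thus $\omega(m)\ll P^{3/4}$, so that $S=T\cup\{p:p\mid m\}$ has at most $s$ elements for large $s$. The number $\nu$ of curves obtained satisfies
\begin{equation}\label{nu}
\log\nu\ge\log Z-O(\log P)=\left(\tfrac43+o(1)\right)\frac{P^{3/4}}{\log P}.
\end{equation}
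In view of (\ref{pnt}), this is the desired bound. \qed

\subsection{Proof of Corollary \ref{cor:level}}
Keep the set $S$ and the $\nu$ curves just constructed. For each such curve $E$, let $D$ be the product of those primes $p\ge5$ of $S$ at which $E$ has good or multiplicative reduction. Let $E'$ be the quadratic twist of $E$ by $D$.

At a prime dividing $D$ the twist is ramified, so $E'$ has additive reduction. At the other primes $p\ge5$ it is unramified, so the type of reduction is unchanged. Hence $E'$ has additive reduction at every $p\ge5$ in $S$, and good reduction outside $S$. Its conductor is therefore
$$
2^{\alpha}\,3^{\alpha'}\prod_{p\in S,\ p\ge5}p^2,\qquad0\le\alpha\le8,\quad0\le\alpha'\le5
$$
(see \cite[\S IV.10]{Sil}). One of these $54$ integers, say $N$, is the conductor of at least $\nu/54$ of the curves $E'$. Since $\log m\ll P^{3/4}$, we have $\log N\sim2P$. The corollary now follows from (\ref{nu}) and Lemma \ref{lem:curve}(4), because $\frac43\cdot2^{-3/4}=2^{5/4}/3$. \qed

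\section{The case $n=2$}\label{s:two}

The curves $E_d$ have no rational $2$-torsion, so they give no solutions of (\ref{two}). For that equation we instead extract a square root of one $S$-unit modulo another, the modulus having about half as many digits.

\begin{proposition}\label{prop:two}
Let $k\ge1$ be an integer. Let $T_1$ and $T_2$ be sets of primes in the interval $(2k,P]$, of cardinalities $t_1,t_2\ge k$, with every element of $T_1$ smaller than every element of $T_2$. Then there is an integer $w$ with $0<|w|\le(2k+1)^2P^k$ such that $S=T_1\cup T_2\cup\{p:p\mid w\}$ satisfies
$$
M(S)\ge\frac1{2(2k+1)^2(4P)^k}\binom{t_1}{k}^2\binom{t_2}{k}.
$$
\end{proposition}

\begin{proof}
Let $\mathcal D_i$ be the set of products of $k$ distinct primes from $T_i$, and fix $\ell\in\mathcal D_2$. Sort the elements of $\mathcal D_1$ into $2^k$ classes according to their Legendre symbols at the (odd) primes dividing $\ell$. By the Cauchy-Schwarz inequality, at least $|\mathcal D_1|^2/2^k$ ordered pairs $(d_1,d_2)$ have both entries in one class.

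For such a pair, $x=d_1d_2$ is a square modulo $\ell$ and is coprime to $\ell$, so it has exactly $2^k$ square roots modulo $\ell$. A given $x$ arises from at most $4^k$ pairs, because $d_1$ is a squarefree divisor of $x$ and $\omega(x)\le2k$. We thus obtain at least $|\mathcal D_1|^2/4^k$ pairs $(x,r)$ with
$$
r^2\equiv x\pmod\ell,\qquad1\le r\le\ell .
$$

A prime factor of $x$ exceeds $2k$ and does not divide $\ell$. It therefore divides at most one of the $2k+1$ integers $r+i\ell$, $0\le i\le2k$. So one of these integers, say $z$, is coprime to $x$. Put
$$
w=\frac{z^2-x}{\ell}.
$$
This is an integer, and it is nonzero because $x>1$ and $\gcd(x,z)=1$. Since $x<\ell^2$ and $z\le(2k+1)\ell$, we have
$$
|w|\le(2k+1)^2\ell\le(2k+1)^2P^k .
$$

As $\ell$ varies, we obtain at least $|\mathcal D_1|^2|\mathcal D_2|/4^k$ distinct triples $(\ell,x,z)$, and at most $2(2k+1)^2P^k$ values of $w$. Fix the most frequent value. For each triple with this value, $x$ and $y=w\ell$ are $S$-units with
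$$
x+y=z^2\qquad\text{and}\qquad\gcd(x,y)=\gcd(x,z^2)=1.
$$
With $w$ fixed, the solution $(x,y,z)$ determines the triple, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Let $P=P(s)$, and let $t$ be the integer part of one third of the number of primes in $(P^{3/4},P]$. Then $3t\sim s$. Take for $T_1$ the smallest $2t$ of these primes and for $T_2$ the next $t$, and set $k=\lfloor tP^{-1/3}\rfloor$.

Since $k\ll P^{2/3}/\log P$, Proposition \ref{prop:two} applies for large $s$. Also $\omega(w)\ll k\log P\ll P^{2/3}$, so $|S|\le s$. As $k\to\infty$ and $k=o(t)$, Stirling's formula gives
$$
\log\binom{t_i}{k}=k\log\frac{et_i}{k}+o(k).
$$
Therefore
$$
\log M(S)\ge k\log\frac{e^3(2t)^2t}{4Pk^3}+o(k)=3k+o(k).
$$
It remains to note that $3k\sim sP^{-1/3}\sim s^{2/3}(\log s)^{-1/3}$. \qed

\medskip
Each solution gives a curve $Y^2=X^3+2zX^2+yX$, with discriminant $64xy^2$ and $j$-invariant $64(4x+y)^3/(xy^2)$. At most three of our solutions share a $j$-invariant. After adjoining $2$ to $S$, the bound of Theorem \ref{thm:two} thus also holds for the $j$-invariants of curves with a rational point of order $2$.

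\section{The general equation}\label{s:gen}

We now prove Theorem \ref{thm:upper}. We may suppose that $n$ is prime.

\subsection{The cases $n=2$ and $n=3$}
Here the argument is standard and unconditional. We use the theorem of Beukers and Schlickewei \cite{BeSc}: the equation $U+V=1$ has at most $2^{8\rho+8}$ solutions $(U,V)$ in a finitely generated subgroup of $(\mathbb{C}^*)^2$ of rank $\rho$.

Write $x=x_0x_1^n$, where $x_0$ is $n$th-power free and $x_1>0$. There are at most $2n^s$ choices for $x_0$. Fix one, together with a root $\vartheta$ of $\vartheta^n=x_0$ and a primitive $n$th root of unity $\zeta$. The field $\Q(\vartheta,\zeta)$ has degree at most $6$. Let $R$ be the ring of its elements that are integral away from $S\cup\{n\}$. Then $R^*$ has rank at most $6(s+2)$.

The element $r=z/(\vartheta x_1)$ lies in $R$, and
$$
\prod_{i=0}^{n-1}(r-\zeta^i)=\frac yx\in R^*.
$$
Hence each factor is a unit, as is $\zeta-1$. It follows that
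$$
\frac{r-1}{\zeta-1}+\frac{\zeta-r}{\zeta-1}=1
$$
is a solution of $U+V=1$ in $R^*\times R^*$. This solution determines $r$, hence $y/x$, hence $(x,y)$ up to sign. These exponents thus account for at most $e^{O(s)}$ pairs.

\subsection{The case $n\ge5$}
From now on we assume (\ref{abc}), and implied constants may depend on $\kappa$. Put $H=\log\max\{|x|,|y|\}$. Since $\log|z|\le(H+\log2)/5$, applying (\ref{abc}) to (\ref{enn}) gives
$$
\tfrac7{10}H\le\tfrac32\log\rad(xy)+O(1).
$$
Only $O(1)$ pairs have $H=O(1)$, so we may suppose that $H$ is large. Then $H\le3\log\rad(xy)$, and the largest prime $p$ dividing $xy$ satisfies
$$
\log p\le H\le3s\log p .
$$
So $H$ lies in one of at most $3s^2$ intervals $[h,2h]$, where $h=i\log p$ with $p\in S$ and $1\le i<3s$. Fix one of them, with $h$ large.

To a pair $(x,y)$ we attach the vector
$$
\mathbf v(x,y)=\big(\ord_p(x)\log p,\ \ord_p(y)\log p\big)_{p\in S}\in\mathbb{R}^{2s}.
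$$
Its $\ell^1$-norm is at most $4h$, and it determines $x$ and $y$ up to their signs. Put $\delta=1/1000$. By the usual volume argument, the $\ell^1$-ball of radius $4h$ is covered by at most $(1+16/\delta)^{2s}$ sets of diameter at most $\delta h$. The next lemma shows that each of these sets accounts for at most $8$ pairs. The total is then at most $24s^2(1+16/\delta)^{2s}+O(1)$, which proves Theorem \ref{thm:upper}.

\begin{lemma}
If $h$ is large in terms of $\kappa$, there are no three solutions $x_i+y_i=z_i^{n_i}$, in coprime $S$-units $x_i,y_i$ with $n_i\ge5$ and $\max\{|x_i|,|y_i|\}\ge e^h$, whose vectors $\mathbf v(x_i,y_i)$ are distinct and within $\ell^1$-distance $\delta h$ of one another.
\end{lemma}

\begin{proof}
Suppose that there are. Let $X=\gcd(x_1,x_2,x_3)$ and $Y=\gcd(y_1,y_2,y_3)$, and write $x_i=a_iX$ and $y_i=b_iY$. Then $\gcd(X,Y)=1$, and the closeness of the vectors gives $|a_i|,|b_i|\le e^{2\delta h}$. Put $W_i=z_i^{n_i}=a_iX+b_iY$, and
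$$
\lambda_1=a_2b_3-a_3b_2,\qquad\lambda_2=a_3b_1-a_1b_3,\qquad\lambda_3=a_1b_2-a_2b_1 .
$$
The ratios $x_i/y_i$ are distinct, so $\Lambda=|\lambda_1\lambda_2\lambda_3|$ satisfies $1\le\Lambda\le8e^{12\delta h}$. We have
\begin{equation}\label{three}
\lambda_1W_1+\lambda_2W_2+\lambda_3W_3=0
\end{equation}
and
$$
b_2W_1-b_1W_2=\lambda_3X,\qquad a_1W_2-a_2W_1=\lambda_3Y .
$$

The last two identities show that $\gcd(W_1,W_2)$ divides $\lambda_3$. The greatest common divisor of the terms of (\ref{three}) therefore divides $\Lambda$. Since $\max\{X,Y\}\ge e^{(1-2\delta)h}$, the same identities give
$$
W:=\max_i|W_i|\ge\tfrac12e^{(1-4\delta)h}.
$$

Now divide (\ref{three}) by the greatest common divisor of its terms and apply (\ref{abc}). As $|z_1z_2z_3|\le W^{3/5}$, we find that
$$
W/\Lambda\le\kappa\left(\Lambda W^{3/5}\right)^{3/2},
$$
that is, $W\le\kappa^{10}\Lambda^{25}$. Hence $(1-4\delta)h\le300\,\delta h+O(1)$. With $\delta=1/1000$, this is false for large $h$.
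\end{proof}

\end{document}
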